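\documentclass[12pt]{amsart}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amssymb, amsthm, amsfonts}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{defn}[lemma]{Definition}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\jr}{\langle r\rangle}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\sn}{\mathsf{s}}
\newcommand{\cn}{\mathsf{c}}
\newcommand{\vt}{\vartheta}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\les}{\lesssim}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

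\title[Global Duchon-Robert solutions]{Global Duchon-Robert solutions for stably stratified vortex sheets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
We construct global vortex sheets between two perfect fluids when the lighter fluid is on top and there is no surface tension. Every small, localized interface with finitely many derivatives carries a vorticity density for which the sheet exists for all time, becomes analytic instantly, and decays like $t^{-1/2}$. Beck, Sosoe and Wong obtained solutions in this regime for a time $\log(1/\eps)$. We also show that small global solutions need not exist for their class of non-decaying data.
\end{abstract}
\maketitle

\section{Introduction}
Two perfect incompressible fluids, of constant densities $\rho_+>0$ and $\rho_->0$, fill the regions $\Omega_+(t)$ above and $\Omega_-(t)$ below a curve
\[\Sigma(t)=\{(x,y(x,t)):x\in\R\}.\]
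In each region the velocity and the pressure satisfy
\begin{equation}\label{euler}
\rho_\pm(v_t+v\cdot\nabla v)+\nabla\Pi=\rho_\pm g\,(0,1),\qquad \operatorname{div}v=\operatorname{curl}v=0,
\end{equation}
with $g<0$. The curve moves with both fluids, and the pressure is continuous across it. The vorticity is a measure on $\Sigma(t)$, whose density with respect to $\mathrm{d}x$ we write as $2(1+\omega)$. Thus $y=\omega=0$ is the flat sheet, with velocity $(\mp1,0)$ in $\Omega_\pm$. The Atwood number is
\[a=\frac{\rho_+-\rho_-}{\rho_++\rho_-}.\]

The Cauchy problem is locally solvable for analytic data \cite{SSBF}, \cite{SS} and is ill-posed in finite regularity; see \cite{KL}, \cite{W} and the survey \cite{BL}. Duchon and Robert \cite{DR} found that when $a=0$ one may prescribe the interface alone and choose $\omega(\cdot,0)$ so as to obtain a global solution. They assume that the initial slope is small in the Wiener algebra $B_0$ of Fourier transforms of bounded measures. Beck, Sosoe and Wong \cite[Theorem 1]{BSW} took up the case $a\neq0$. For $a<0$, when the lighter fluid is on top, their solutions exist for a time of order $\log(1/\eps)$ if the data have size $\eps$. They remark without proof that $\eps^{-1/2}$ can be reached.

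Here we obtain global solutions for every $a\in(-1,0)$ and all small, sufficiently smooth, localized interfaces. We are not aware of an earlier global result for arbitrary small localized interfaces in this regime. Milgrom and Ambrose \cite{MA} adapted the method of \cite{DR} to boundary value problems on bounded time intervals. With surface tension the equations are well-posed; for invariant manifolds and long time existence in that setting see \cite{SZ}, \cite{MRS}.

The solutions of \cite{DR} decay because every frequency is damped. When $a<0$, the frequencies below $ag/(1-a^2)$ oscillate instead, and the decay has to come from dispersion. This part of the problem resembles the global theory of two-dimensional gravity waves of Ionescu and Pusateri \cite{IP}, Alazard and Delort \cite{AD}, and Ifrim and Tataru \cite{IT}. From that theory we take the plan of combining a normal form \cite{Sh}, a slowly growing weighted energy, and a sharp bound along rays. In our problem, however, there is no scaling symmetry, the high frequencies are elliptic, and the quadratic terms have a one-parameter family of resonances. We therefore work in space-time, and regard the sheet as an outgoing solution of a non-linear Helmholtz equation in a half-plane. The main tool is differentiation in parabolic coordinates, which Lamb \cite{La} used for Sommerfeld's linear diffraction problem.

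\section{Equations for vortex sheets}
Let $-1<a<0$ and normalize $\rho_++\rho_-=1$. We pass to the frame moving with velocity $-a$, and take $(1-a^2)/(ag)$ and $\sqrt{1-a^2}$ as units of length and velocity. The background velocities become $c_+=-\sqrt{\rho_-/\rho_+}$ and $c_-=\sqrt{\rho_+/\rho_-}$. From now on $\nabla$ and $\Delta$ act in the variables $Z=(x,t)$ of the half-plane $\HH=\{t\ge0\}$. For $\sigma=\pm$ put
\[\p_\sigma=\sqrt{\rho_\sigma}\,(\p_t+c_\sigma\p_x)=e_\sigma\cdot\nabla .\]
The vectors $e_\pm$ are orthonormal, so $\p_+^2+\p_-^2=\Delta$.

Let $(c_\sigma+v_1,v_2)$ be the trace of the velocity from $\Omega_\sigma$, and set
\[f_\sigma=\sqrt{\rho_\sigma}\,(v_1-i\sigma v_2)(1+i\sigma y_x),\qquad h_\sigma=\frac{f_\sigma^2}{1+i\sigma y_x}.\]
We say that $f\in L^2(\R)$ is \emph{holomorphic above} $y$ if $f/(1+iy_x)$ is the trace of a function in the Hardy space of the region above the graph of $y$. The conditions on $\operatorname{div}v$ and $\operatorname{curl}v$, and the kinematic condition, say that
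\begin{equation}\label{kin}
f_\sigma\text{ is holomorphic above }\sigma y,\qquad \Im f_\sigma=-\sigma\p_\sigma y.
\end{equation}
By Bernoulli's law, differentiated along the interface, continuity of the pressure is equivalent to
\begin{equation}\label{dyn}
y_x=\sum_{\sigma=\pm}\sigma\big(\p_\sigma\Re f_\sigma+\tfrac12\p_x\Re h_\sigma\big).
\end{equation}
The vorticity density is recovered from
\[2\omega=\sqrt{1-a^2}\,\big(\rho_-^{-1/2}\Re f_--\rho_+^{-1/2}\Re f_+\big).\]

Our main result is the following.

\begin{thm}\label{main}
Let $-1<a<0$ and $k\ge2$. There are $N_0\in\mathbb N$, $\eps_0>0$ and $C$ with the following property. For every real $y_0$ with
\[\eps=\|\langle x\rangle^{N_0}y_0\|_{H^{N_0}}\le\eps_0\]
there is a vortex sheet solution $(y,\omega)\in C^k(\HH)$ of \eqref{euler}, defined for all $t\ge0$, with $y(\cdot,0)=y_0$. It satisfies
\[|\p^\alpha y(x,t)|+|\p^\alpha\omega(x,t)|\le\frac{C\eps}{(1+|x|+t)^{1/2}}\quad(|\alpha|\le k),\qquad \|(y,\omega)(t)\|_{H^k}\le C\eps .\]
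For $t>0$, both functions are analytic in the strip $|\Im x|<\min(t,1)/C$.
\end{thm}

The rate $t^{-1/2}$ is that of the linearized equation. We do not optimize $N_0$ and do not address uniqueness. The data in \cite{BSW} are rougher than ours and need not decay. The next theorem shows that small global solutions cannot exist for that whole class. Whether they exist for localized data with only $B_0$ regularity is left open.

\begin{thm}\label{obstruction}
Let $-1<a<0$ and $M\ge1$. There is $C$ such that, for all small $\eps$, no solution with $y(x,0)=\eps^{-2}\sin(\eps^3x)$ has its slope and the two traces of its velocity bounded by $M$ for $0\le t\le C/\eps$.
\end{thm}

Here $y_x(\cdot,0)$ has mean zero and norm $O(\eps)$ in $B_0$. By the estimates of \cite{DR}, the stated bounds hold whenever $(y_x,\omega)$ stays small in $B_0$.

Let $D=-i\p_x$, and let $P_\pm$ be the projections on positive and negative frequencies in $x$. The linearization of \eqref{kin}, \eqref{dyn} is $\Delta y+|D|y=0$, so $u=P_+y$ solves
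\[Lu=0,\qquad L=\Delta+D=e^{ix/2}\big(\Delta+\tfrac14\big)e^{-ix/2}.\]
The characteristic set of $L$ is a circle through the origin. Any two antipodal points of it add up to the point $(1,0)$, which is also on the circle. These are the resonances mentioned above.

Section \ref{sec:linear} contains the linear estimates. In Section \ref{sec:structure} we expand the non-linearity and state an a priori bound for a regularized problem. We remove part of the quadratic terms in Section \ref{sec:normal}, and show in Section \ref{sec:energy} that the resonant part cancels in a weighted identity. Theorem \ref{main} is proved in Section \ref{sec:global} and Theorem \ref{obstruction} in Section \ref{sec:obstruction}.

\section{The linear equation}\label{sec:linear}
Write $x+it=re^{i\theta}=\frac12(p+iq)^2$ with $p,q\ge0$, and $\cn=\cos\frac\theta2$, $\sn=\sin\frac\theta2$. We use the orthonormal fields
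\[N=\cn\p_x+\sn\p_t=(2r)^{-1/2}\p_p,\qquad T=-\sn\p_x+\cn\p_t=(2r)^{-1/2}\p_q,\]
and the phase $\phi=\frac12(x+r)=\frac12p^2$, for which $\nabla\phi=\cn N$ and $\nabla(\phi-x)=\sn T$. Both of the fields
\[Y=rT,\qquad X=2\sn Y=t\p_t+\mathsf h\p_x,\quad \mathsf h=x-r,\]
annihilate $\phi$. We modify $Y$ and $\mathsf h$ in $r<1$ to make them smooth. The field $X$ is tangent to $t=0$, and $\mathsf h$, $X\mathsf h$ have bounded derivatives of every positive order. We have
\[2rL=\p_p^2+\p_q^2-ip\p_p+iq\p_q,\]
and therefore
\begin{equation}\label{comm}
\p_q(2rL)=(2rL+i)\p_q,\qquad \p_p(2rL)=(2rL-i)\p_p .
\end{equation}
For $r\ge1$ we also have $[Y,\nabla]=O(1)\nabla$ and
\begin{align}
L&=(N-i\cn)N+(T+i\sn)T+O(r^{-1})\nabla,\label{LNT}\\
LY&=(Y+\sn)L+O(r^{-1})\nabla^{\le1}Y.\label{LY}
\end{align}
The coefficients $O(\cdot)$ here are symbols of the indicated order. Notation such as $Y^{\le2}f$ stands for the list $(f,Yf,Y^2f)$.

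Put $\tau=1+t$ and $\vt_\pm=\tau/(\tau+\max(\pm x,0))$, so that $\jr\simeq\tau/(\vt_+\vt_-)$. A \emph{weight} is a monomial in $\jr,\tau,\vt_\pm$. We fix $\beta=10^{-4}$ and
\[\fa=\jr^{-1/2}\vt_+^{5/6}\vt_-^{1/3},\qquad \fq=\jr^{-1}\vt_+^{5/6}\vt_-^{2/3},\qquad \fg=\jr^{1+\beta}\vt_+^{1/3}\vt_-^{-1/3}.\]
The solution will have size $\fa$, and non-local quadratic terms will have size $\fq$. Note that $\fa^2\le\fq\le\fa$, that $\fg^{-1}\in L^2\cap L^\infty(\HH)$, and that $\|\fa(\cdot,t)\|_{L^2}\les1$.

\begin{defn}
Let $|f|_n(Z)$ be the $H^n$ norm of $f$ on the part of the unit disc about $Z$ which lies in $\HH$. For a weight $\fm$, the space $\cW^n(\fm)$ is defined by the norm
\[\|f\|_{\fm,n}=\big\|\fm^{-1}|f|_n\big\|_{L^\infty(\HH)}+\big\|(\fm\fg)^{-1}|X^2f|_n\big\|_{L^2(\HH)}.\]
\end{defn}

We write $|f|_n^*$ when the disc has a larger fixed radius. This gives equivalent norms.

\begin{lemma}\label{lem:spaces}
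\textup{(i)} For $j\le2$, $\|(\fm\fg)^{-1}|X^jf|_n\|_{L^2}\les\|f\|_{\fm,n}$. For $n\ge2$,
\[\|f_1f_2\|_{\fm_1\fm_2,n}\les\|f_1\|_{\fm_1,n}\|f_2\|_{\fm_2,n}.\]

\textup{(ii)} If $f=0$ on $t=0$, then $\|f\|_{\fm,n+2}\les\|f\|_{\fm,0}+\|Lf\|_{\fm,n}$.

\textup{(iii)} For $e\in C_c^\infty(-2,2)$ and $j\ge0$, define at each time
\begin{equation}\label{calderon}
K(y_1,\dots,y_j;f)=\mathrm{p.v.}\int\prod_{i=1}^j\frac{y_i(x)-y_i(x')}{x-x'}\,\frac{e(x-x')}{x-x'}f(x')\ud x'.
\end{equation}
For $n\ge2$ and weights $\fm_i$ in a fixed finite set,
\[\|K\|_{\fm_0\cdots\fm_j,n}\le C^{j+1}\|e\|_{C^4}\|f\|_{\fm_0,n}\prod_i\|\p_xy_i\|_{\fm_i,n}.\]
\end{lemma}
\begin{proof}
(i) For $|s|\le1$ the flow $\varphi_s$ of $X$ preserves $\HH$, has bounded derivatives, and changes weights by bounded factors. Let
\[M_0=\sup_{0\le s\le1}|f|^*_n\circ\varphi_s,\qquad M_2=\sup_{0<s\le1}\frac1s\int_0^s|X^2f|_n^*\circ\varphi_{s'}\ud s'.\]
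Taylor's formula gives $|Xf|_n\les s^{-1}M_0+sM_2$ for $0<s\le1$. As in \cite{MS}, it follows that
\begin{equation}\label{interp}
|Xf|_n^2\les M_0(M_0+M_2).
\end{equation}
By the maximal theorem along the orbits, $\fm^{-1}\fg^{-1/2}|Xf|_n$ has $L^4$ norm $\les\|f\|_{\fm,n}$. Both claims now follow from H\"older's inequality and the Leibniz rule.

(ii) Each $X^jf$ vanishes on $t=0$, and $LX^jf=X^jLf+O(1)\nabla^{\le2}X^{\le j-1}f$. Apply the local elliptic estimate for $j=0,1,2$ in turn.

(iii) Write each difference quotient as $\int_0^1\p_xy_i(x-s(x-x'))\ud s$. Then $K$ is a multilinear Fourier multiplier in $(\p_xy_1,\dots,\p_xy_j,f)$, whose symbol is bounded by $C\|e\|_{C^2}$. As in \cite{DR}, its Fourier transform is dominated by a convolution of absolute values. Since the kernel has compact support,
\[|K|_n\le C^{j+1}\|e\|_{C^2}|f|^*_n\prod|\p_xy_i|^*_n.\]
Applying $X$ and integrating by parts in $x'$ gives terms of the same form. In them, $X$ falls on $f$ or on one $y_i$, or $f$ is multiplied by $\mathsf h_x$, or the difference quotient of $\mathsf h$ is inserted and $e(x)$ is possibly replaced by $xe'(x)$. We do this twice and argue as in (i).
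\end{proof}

The same integration by parts shows that convolution in $x$ with a Schwartz function is bounded on $\cW^n(\fm)$. It also shows that mollifiers in $(x,t)$ with kernel supported in $t<0$ are bounded uniformly.

\begin{lemma}\label{lem:out}
Let $F$ and $y_0$ be Schwartz functions on $\HH$ and $\R$. The problem $L\Phi=F$, $\Phi(\cdot,0)=y_0$ has a smooth solution, linear in the data, which we call \emph{outgoing}, such that
\[|\p^\alpha(e^{-i\phi}\Phi)|\les r^{-1/2-|\alpha|}\quad(r\ge1),\qquad |X^j\Phi|_m\les\tau\jr^{-3/2},\qquad |Y^j\Phi|_m\les\jr^{-1/2}.\]
Each constant is bounded by a Schwartz seminorm of the data.
\end{lemma}
\begin{proof}
Subtracting a Schwartz function, we may assume $y_0=0$. Convolve the odd extension of $e^{-ix/2}F$ with the fundamental solution $-\frac i4H_0^{(1)}(r/2)$ of $\Delta+\frac14$. The part of this kernel near the origin gives a Schwartz function on $\HH$, by boundary regularity. The rest is $e^{ir/2}$ times a symbol of order $-\frac12$, and so is its convolution with a rapidly decreasing function. This is the first bound. The others follow since $X\phi=Y\phi=0$ and $X^j\Phi(\cdot,0)$ is a Schwartz function.
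\end{proof}

By \eqref{comm}, differentiation in $q$ creates an absorbing term. The next lemma exploits it. Let $\varpi=\jr^{1-2\beta}$.

\begin{lemma}\label{lem:absorb}
Let $\gamma\ge1$ and $(L+\frac{i\gamma}{2r})\psi=H$, with $H$ rapidly decreasing at infinity. Suppose that $\psi$ is $C^2$ in $(p,q)$, that $\nabla^{\le1}\psi=O(1/r)$ at infinity, and that on each half of the $x$-axis either $\psi=0$ or $\psi_t=0$. Then
\[\frac\beta2\iint\frac\varpi r|\psi|^2\le\Im\iint\varpi H\bar\psi+\iint\jr^{-2\beta}|H||\psi|.\]
\end{lemma}
\begin{proof}
Let $\tilde\psi=e^{-ix/2}\psi$. Multiply the equation by $\varpi\bar\psi$ and take imaginary parts. Since $|\nabla\varpi|\le(1-2\beta)\jr^{-2\beta}$,
\[\frac\gamma2\iint\frac\varpi r|\psi|^2\le(1-2\beta)\iint\jr^{-2\beta}\big(|\nabla\tilde\psi|^2+\tfrac14|\psi|^2\big)+\Im\iint\varpi H\bar\psi.\]
Next multiply by $\jr^{-2\beta}\bar\psi$ and take real parts. Since $\Delta\jr^{-2\beta}\le4\beta^2\jr^{-2\beta}$,
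\[\iint\jr^{-2\beta}|\nabla\tilde\psi|^2\le\big(\tfrac14+2\beta^2\big)\iint\jr^{-2\beta}|\psi|^2+\iint\jr^{-2\beta}|H||\psi|.\]
The hypotheses make all boundary terms vanish. Combine the two inequalities, using $\jr^{-2\beta}\le\varpi/r$.
\end{proof}

\begin{lemma}\label{lem:KS}
Let $R\ge4$ and $M=\|Y^{\le1}f\|_{H^4}+R\|Lf\|_{L^2}$, with norms taken over $R/2\le r\le4R$ in $\HH$. Then $|\nabla f|\les R^{-1+\beta}M$ for $R\le r\le2R$.
\end{lemma}
\begin{proof}
Sobolev's inequality gives $|Tf|\les M/R$. Let $G=e^{-i\phi}Nf$. Then $TG=e^{-i\phi}TNf$ and $NG=e^{-i\phi}(N-i\cn)Nf$. By \eqref{LNT},
\[\|\nabla G\|_{L^2}+R^{-1}\|G\|_{L^2}\les M/R,\qquad \|\nabla G\|_{L^\infty}\les M.\]
Summing Poincar\'e's inequality over discs with dyadic radii between $1/R$ and $R/2$ gives $|G|\les MR^{-1}\log R$.
\end{proof}

The last lemma of this section treats the non-local operators. On negative frequencies $L=\p_t^2-\ell(D)^2$, with $\ell(\xi)=(\xi^2+|\xi|)^{1/2}$.

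\begin{lemma}\label{lem:nonlocal}
\textup{(i)} For $n\ge2$, $\|DP_\pm f\|_{\fq,n}\les\|f\|_{\fq,n}+\|f_x\|_{\fq,n}$.

\textup{(ii)} Let $G$ be a Schwartz vector field on $\HH$. Let $w=P_-w\in L^\infty_tL^2_x$ solve $Lw=DP_-\nabla\cdot G$ with $w(\cdot,0)=0$. Then
\[\|w\|_{\fa,m}+\|\nabla w\|_{\fq,m}\les\|G\|_{\fq,m+12}.\]
\end{lemma}
\begin{proof}
Let $1\le\mu\le\lambda$, $\gamma>1$, and let $\mathsf w_\lambda(x)=(1+|x|/\lambda)^{-\alpha_\pm}$ for $\pm x\ge0$, where $0\le\alpha_-\le\alpha_+$. We claim that convolution with $(\mu+|x|)^{-\gamma}$ has norm $O(\mu^{1-\gamma})$
\begin{itemize}
\item on $\mathsf w_\lambda L^\infty(\R)$, if $1<\alpha_\pm\le\gamma$;
\item on $\mathsf w_\lambda L^2(\R)$, if $\alpha_+<\gamma-\frac12$ and $\alpha_+-\alpha_-<\gamma-1$.
\end{itemize}
Where $|x-x'|\le\frac12(\lambda+|x|)$ the weights at $x$ and $x'$ are comparable, and Young's inequality applies. Elsewhere the conjugated kernel is at most $C(\lambda+|x|+|x'|)^{-\gamma}\mathsf w_\lambda(x')/\mathsf w_\lambda(x)$. Its integral in $x'$, respectively its Hilbert-Schmidt norm, is $O(\lambda^{1-\gamma})$. This proves the claim.

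We have
\begin{align*}
\fq&\simeq\tau^{-1}\vt_+^{11/6}\vt_-^{5/3},&\fq\fg&\simeq\tau^\beta\vt_+^{7/6-\beta}\vt_-^{1/3-\beta},\\
\fa&\gtrsim\tau^{-1}\vt_+^{4/3}\vt_-^{4/3},&\fa\fg&\gtrsim\tau^\beta\vt_+^{2/3-\beta}\vt_-^{1/3-\beta}.
\end{align*}
The exponents in the first line are admissible for $\gamma=2$, and those in the second for $\gamma=\frac32$.

(i) Cut the kernel of the Hilbert transform smoothly at $|x|\simeq1$. The inner part acts on $f_x$ and is covered by Lemma \ref{lem:spaces}(iii). The derivative of the outer part is a symbol of order $-2$. Commuting with $X$ preserves this bound on the kernel, and the claim applies with $\gamma=2$, $\mu=1$, $\lambda=\tau$.

(ii) The Green function of $\p_t^2-\ell^2$ is $(e^{-(t+s)\ell}-e^{-|t-s|\ell})/(2\ell)$. After an integration by parts, $w$ is a sum of terms
\begin{equation}\label{green}
\iint K(d,x-x')\,(1-\p_{x'}^2)^5G(x',s)\ud x'\ud s,\qquad d=|t-s|\text{ or }t+s,
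\end{equation}
possibly with a factor $\operatorname{sgn}(t-s)$. Here $\widehat K$ is $1_{\xi<0}\langle\xi\rangle^{-10}e^{-d\ell}$ times a constant multiple of $\xi$ or $\xi^2/\ell$. The gradient $\nabla w$ has the same form with one more factor $\xi$ or $\ell$, plus a term $DP_-G$ covered by (i). A dyadic decomposition in $\xi$ gives
\begin{equation}\label{kernel}
|(d\p_d)^i\p_x^jK|\les(1+d^2+|x|)^{-\gamma-1/2-j},\qquad i,j\le2,
\end{equation}
with $\gamma=\frac32$ for $w$ and $\gamma=2$ for $\nabla w$. Commuting $X$ with \eqref{green} multiplies $K$ by $\operatorname{div}X$, or replaces it by $d\p_dK+(\mathsf h(x,t)-\mathsf h(x',s))\p_xK$. Doing this twice preserves the size of the kernel.

Take $\mu=1+|t-s|$ and $\lambda=1+\max(t,s)$. Then $|K|\les\mu^{-1}(\mu+|x|)^{-\gamma}$ and $\mathsf w_{1+s}\le\mathsf w_\lambda\le(\lambda/\tau)^{\alpha_+}\mathsf w_\tau$. By the claim, it remains to see that the kernels
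\[\mu^{-\gamma}(\lambda/\tau)^{\gamma-1/6}\,\frac{\tau}{1+s}\qquad\text{and}\qquad\mu^{-\gamma}(\lambda/\tau)^{\gamma-5/6}\]
are bounded on $L^\infty(0,\infty)$ and $L^2(0,\infty)$, respectively. The first has bounded integral in $s$. The second is $O(\mu^{-\gamma})$ for $s\le2\tau$ and is Hilbert-Schmidt on $s\ge2\tau$. This proves the case $m=0$. For higher derivatives, note that $\p_x$ commutes with \eqref{green} and that $w_{tt}=-w_{xx}-Dw+DP_-\nabla\cdot G$.
\end{proof}

\section{The structure of the non-linear terms}\label{sec:structure}
We first express holomorphy by means of operators with rapidly decreasing kernels. At low frequencies we use the identity of Ablowitz, Fokas and Musslimani \cite{AFM}.

Let $J\in C_c^\infty(\R)$ be real, even and equal to $1$ near $0$. For $\Im z<0$ put
\[\mathsf k(z)=\frac1{2\pi}\int_{-\infty}^0\frac{1-J(\xi)}{i\xi}e^{i\xi z}\ud\xi.\]
Integration by parts shows that $z\mathsf k'(z)$ is entire, and is a Schwartz function on horizontal lines. Hence $\mathsf k$ extends to $\mathbb C\setminus i[0,\infty)$, has a logarithmic singularity at $0$, and decreases rapidly in horizontal strips. With $z(x)=x+iy(x)$, define
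\[\cC_yf=i\sum_{j\ge1}\frac{D^{j-1}J(D)}{j!}(y^jf)+\int\big[\mathsf k(x-x')-\mathsf k(z(x)-z(x'))\big]f(x')\ud x'.\]
Let $\cC_y^j$ be the part of degree $j$ in $y$.

\begin{lemma}\label{lem:cauchy}
If $y$ is small in $C^2(\R)$ and $f$ is holomorphic above $y$, then $P_-f=\p_xP_-\cC_yf$. If $P_-f=0$, then $P_-\cC_y^1f=iP_-(yf)$. For functions on $\HH$ and $n\ge2$,
\[\|\cC_y^jf\|_{\fa^j\fm,n}+\|\p_x\cC_y^jf\|_{\fa^j\fm,n}\le\big(C\|y\|_{\fa,n+1}\big)^j\|f\|_{\fm,n}.\]
\end{lemma}
\begin{proof}
By Cauchy's theorem, the Fourier integral $\int e^{-i\xi x}e^{\xi y}f\ud x$ vanishes for $\xi<0$. Expanding $e^{\xi y}$ shows that $J(D)P_-f$ is $\p_xP_-$ of the series in $\cC_yf$. Cauchy's theorem also gives $\int\mathsf k(z(x)-z(x'))f(x')\ud x'=0$, while $\p_x\mathsf k*f=(1-J(D))P_-f$. This proves the first statement. The second follows from
\[\cC_y^1f=iJ(D)(yf)+i(1-J(D))P_-(yf)-iy(1-J(D))P_-f.\]

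The terms of the series are convolutions with Schwartz functions whose seminorms are $O(C^j)$. The same holds for the part $|x-x'|\gtrsim1$ of the integral, after expansion in powers of $y(x)-y(x')$. In the remaining part, let $\pi=(y(x)-y(x'))/(x-x')$. Since $z\mathsf k'(z)$ is entire, the kernel is $\sum_{j\ge1}e_j(x-x')\pi^j$ with $\|e_j\|_{C^5}\le C^j$. Also $\p_x\pi=(y_x(x)-\pi)/(x-x')$. So this part and its $x$-derivative are series of operators \eqref{calderon}, some multiplied by $y_x$, and Lemma \ref{lem:spaces} applies.
\end{proof}

Let $b=e_+\otimes e_+-e_-\otimes e_-$. We use the same letter for the associated complex bilinear form.

\begin{prop}\label{prop:structure}
Let $n\ge4$, $u=P_+U$ and $y=2\Re u$. Suppose that
\begin{equation}\label{small}
\|y\|_{\fa,n+1}+\|\nabla u\|_{\fa,n}+\|U\|_{\fa,n}\les\delta,
\end{equation}
with $\delta$ small. Then \eqref{kin} determines $f_\sigma$, and $\|f_\sigma\|_{\fa,n}\les\delta$. Equation \eqref{dyn} is equivalent to
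\begin{equation}\label{ueq}
Lu=DP_+(A+\nabla\cdot G),
\end{equation}
where $P_-A=0$ and
\[A=-b(\nabla u,\nabla u)+A_3,\qquad G=2U\,b\nabla\bar u+G_3,\qquad \|(A_3,G_3)\|_{\fa\fq,n}\les\delta^3.\]
Moreover $P_+G=P_+G^0$ for a field $G^0$ with $\|(G^0,\p_xG^0)\|_{\fq,n}\les\delta^2$. The functions $A$ and $G^0$ depend only on $u$.
\end{prop}
\begin{proof}
Problem \eqref{kin} is the Neumann problem above a graph of small slope. It has a solution in $L^2$, given by the Cauchy integral of a real density. Put $\mu_\sigma=\cC_{\sigma y}f_\sigma$. The identity $f=2iP_+\Im f+2\Re P_-f$ and Lemma \ref{lem:cauchy} give
\begin{equation}\label{feq}
f_\sigma=-2i\sigma\p_\sigma u+f_\sigma',\qquad f'_\sigma=2\Re\p_xP_-\mu_\sigma.
\end{equation}
The operator $\p_xP_-\cC_{\sigma y}$ has norm $O(\delta)$ on $L^2(\R)$. By Lemmas \ref{lem:cauchy} and \ref{lem:nonlocal}(i), it also has norm $O(\delta)$ from $\cW^n(\fa)$ to $\cW^n(\fq)$. So $f_\sigma$ is given by a Neumann series, and $\|f_\sigma'\|_{\fq,n}\les\delta^2$.

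The function $h_\sigma$ is also holomorphic above $\sigma y$. Put $\nu_\sigma=\cC_{\sigma y}h_\sigma$ and
\[A=\frac14\sum_\sigma\sigma(h_\sigma-\p_x\nu_\sigma),\qquad G^0=\sum_\sigma\sigma\Big(\bar\mu_\sigma e_\sigma+\frac12(\Re\nu_\sigma,0)\Big).\]
Then $P_-A=0$ and $P_+\bar h_\sigma=\p_xP_+\bar\nu_\sigma$. Applying $P_+$ to the real equation \eqref{dyn} and using \eqref{feq} gives \eqref{ueq} with $G^0$ in place of $G$.

The quadratic part of $A$ is $-b(\nabla u,\nabla u)$. The quadratic part of $P_-\mu_\sigma$ is $2P_-(y\p_\sigma u)=2P_-(\bar U\p_\sigma u)$. Hence the quadratic part of $G^0$ and $2Ub\nabla\bar u$ have the same image under $P_+$. We let $A_3$, $G_3$ be the parts of $A$, $G^0$ of degree at least three. Each of their terms has a factor in $\cW^n(\fa)$ and another in $\cW^n(\fq)$, or three factors in $\cW^n(\fa)$. The bounds follow from Lemmas \ref{lem:spaces} and \ref{lem:cauchy}.
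\end{proof}

We now regularize \eqref{ueq}. Fix a large $n$, and then a large $N_0$. Let $y_0\neq0$ be a real Schwartz function, with $\eps$ as in Theorem \ref{main}. Let $U_0$ be the outgoing solution of $LU_0=0$, $U_0(\cdot,0)=y_0$. It obeys the bounds of Lemma \ref{lem:out} with constants $O(\eps)$, up to any fixed order. Being bounded in $L^2_x$, its negative frequency part is $w_0=P_-U_0=e^{-t\ell(D)}P_-y_0$. As in \eqref{kernel}, for $j\le2$,
\begin{equation}\label{w0}
|X^jw_0|\les\frac{\eps}{\tau^2+|x|},\qquad |X^j\nabla w_0|_n\les\frac{\eps}{(\tau^2+|x|)^{3/2}}.
\end{equation}
Since $\Re w_0(\cdot,0)=y_0/2$, integration in $t$ shows that $|X^j\Re w_0|_{n+1}\les\eps\tau\jr^{-3/2}$.

Let $\mathsf A$ and $\mathsf G$ be Schwartz on $\HH$, with $P_-\mathsf A=0$. Let $\Phi$ be the outgoing solution of
\[L\Phi=\mathsf A+\nabla\cdot\mathsf G,\qquad\Phi(\cdot,0)=0,\]
and set
\[w_\pm=P_\pm D\Phi,\qquad U=U_0+D\Phi,\qquad u=P_+U=U-w_0-w_-.\]
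We measure $\Phi$ by means of
\[[f]_{s,m}=\big\|\jr^{s-\beta}|f|_m\big\|_{L^2(\HH)},\qquad E_m(\Phi)=[Y^{\le1}\Phi]_{-1/2,m}+[\nabla Y^2\Phi]_{-1/2,m},\]
and we define
\begin{equation}\label{delta}
\delta=\eps+\|w_+\|_{\fa,n+1}+\|w_-\|_{\fa,n}+E_0(\Phi).
\end{equation}
By Lemmas \ref{lem:out} and \ref{lem:nonlocal}(ii), $\delta$ is finite and depends continuously on $(\mathsf A,\mathsf G)$. Since $u=U_0-w_0+w_+$, the bound \eqref{small} holds.

For $R_0\ge1$ and $0\le\kappa\le1$ we use the cutoff
\[\chi=\kappa\exp\Big(1-\sqrt{1+(t-ix)/R_0}\Big).\]
It is a Schwartz function on $\HH$ with only positive frequencies in $x$. Uniformly in $R_0$ and $\kappa$,
\begin{equation}\label{chi}
|\nabla^j\chi|\les\jr^{-j},\qquad|\Im\chi|\les\min(r/R_0,R_0/r).
\end{equation}
Let $S$ be a mollifier with kernel supported in $t<0$. The regularized problem is
\begin{equation}\label{fixed}
(\mathsf A,\mathsf G)=S(\chi A,\bar\chi G).
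\end{equation}
We take the scale of $S$ so small, depending on $R_0$ and $\eps$, that $(S-1)(\chi A+\nabla\cdot(\bar\chi G))$ has norm at most $\eps^2$ in $\cW^{n-4}(\jr^{-10})$ whenever Proposition \ref{prop:structure} applies.

\begin{prop}\label{prop:apriori}
For every sufficiently large $n$, and $N_0$ large depending on $n$, there are $\delta_0>0$ and $C$, independent of $R_0$ and $\kappa$, such that every solution of \eqref{fixed} with $\delta\le\delta_0$ satisfies $\delta\le C(\eps+\delta^{3/2})$.
\end{prop}

The proof is completed in Section \ref{sec:global}. Until its last step we may lose derivatives, so we adopt the following convention. An estimate with an index $m$ holds for each given $m$ provided $n$ is large enough, and the index on its right side may be larger than on its left. Only finitely many such estimates are used. In weighted $L^2$ and $L^\infty$ norms we then need not distinguish $|f|_m$ from $|\nabla^{\le m}f|$.

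\section{A partial normal form}\label{sec:normal}
Fix a solution of \eqref{fixed} with $\delta$ small. Source terms will be measured in the norm
\[\|F\|_{\cZ,m}=\big\|\jr^{1/2-\beta}\vt_+^{-2}|X^{\le2}F|_m\big\|_{L^2}.\]
For $j\le2$ we have $|Y^jf|_m\les\vt_+^{-j}|X^{\le j}f|_m$. This follows from $Y=X/(2\sn)$ when $t\ge1$ or $x\le-1$, where $\sn\simeq\vt_+$, and it is trivial elsewhere. Since $\fa\fq\fg\le\jr^{-1/2+\beta}\vt_+^2$ and $\fa^2\fg\le\jr^\beta\vt_+^2$, we get
\begin{equation}\label{embed}
[Y^{\le2}F]_{1/2,m}\les\|F\|_{\cZ,m}\les\|F\|_{\fa\fq,m},\qquad \|\jr^{-1/2}F\|_{\cZ,m}\les\|F\|_{\fa^2,m}.
\end{equation}

We shall need two facts about a function $f$ that vanishes on $t=0$.

First, let $\eta(t)$ be a cutoff supported in $t\le1$ and equal to $1$ near $0$. We can choose a finite sum $f^\flat=\eta(t)\sum_{j\ge2}c_j(x)t^j$ so that $L(f-f^\flat)$ vanishes to any given order at $t=0$. The $c_j$ are found recursively, as linear combinations of derivatives of $Lf$ at $t=0$. Thus $\|f^\flat\|_{\cZ,m}$ is bounded by the part $t\le1$ of $\|Lf\|_{\cZ,m}$, and the same is true with an extra power of $\jr$. The odd extension of $f-f^\flat$ is as smooth as we wish, and $Y$ extends smoothly across each half-axis. Interior elliptic estimates and \eqref{LY} therefore give
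\begin{equation}\label{elliptic}
\begin{aligned}
[Y^{\le1}f]_{-1/2,m}&\les[Y^{\le1}f]_{-1/2,0}+\|\jr^{-1}Lf\|_{\cZ,m},\\
E_m(f)&\les E_0(f)+\|\jr^{-1}Lf\|_{\cZ,m}.
\end{aligned}
\end{equation}
Since $\|L\Phi\|_{\fa^2,m}\les\delta^2$, we obtain in particular
\[E_m(\Phi)\les\delta_1,\qquad\text{where}\quad\delta_1=\eps+E_0(\Phi)+\delta^2\les\delta.\]

Second, for $x_0\ge1$ let $\gamma_{x_0}$ be the integral curve of $T$ from $(x_0,0)$ to the $t$-axis. On it $r\simeq x_0$, and the arclength $s$ is comparable to $t$. The area element is comparable to $\mathrm{d}x_0\ud s$. At a point of $\gamma_{x_0}$,
\begin{equation}\label{curve}
|\nabla^{\le m}f|\les\tau\sup|T\nabla^{\le m}f|,
\end{equation}
where the supremum is over the part of the curve below that point. For $\p_x^jf$ this is integration from the boundary. The other derivatives follow by induction from $\cn\p_t=T+\sn\p_x$.

For a symmetric matrix $b$ define
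\[\cM(U;b)=2\nabla\cdot(\bar\chi\,U\,b\nabla\bar U)-\chi\,b(\nabla U,\nabla U).\]
Let $b_0=b(N,N)$, modified in $r<1$ to be smooth, and let $b'=b-b_0I$. For $r\ge1$,
\[b'=T\otimes\tilde T+\tilde T\otimes T,\]
where $\tilde T$ is a real vector field depending smoothly on $\theta$ alone. The part $b_0I$ of the quadratic terms can be removed. Put
\begin{gather*}
\Gamma_0=b_0\big(\bar\chi|U|^2-\tfrac12\chi U^2\big),\qquad\Gamma=\Gamma_0-\eta(t)\Gamma_0(x,0),\\
\Psi=\Phi-\Gamma,\qquad V=U_0+D\Psi=U-D\Gamma,\qquad\cT=\cM(V;b').
\end{gather*}
As $U(\cdot,0)=y_0$, the term $\eta(t)\Gamma_0(x,0)$ is $O(\eps^2)$ in all our norms. We have $\Psi(\cdot,0)=0$ and $\|\Gamma\|_{\fa^2,m}\les\delta^2$. Hence
\begin{equation}\label{Vbounds}
E_m(\Gamma)\les\delta^2,\qquad E_m(\Psi)+[Y^{\le2}V]_{-1/2,m}\les\delta_1,\qquad\|V\|_{\fa,m}\les\delta.
\end{equation}

\begin{lemma}\label{lem:normal}
We have $L\Psi=\cT+\cR$, with
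\[\|\cR\|_{\cZ,m}\les\delta^2,\qquad|\cR|_m\les\delta^2\jr^{-3/2},\qquad[Y^{\le1}\cT]_{1/2,m}\les\delta^2.\]
\end{lemma}
\begin{proof}
By \eqref{fixed} and Lemma \ref{lem:nonlocal}(ii), $L\Phi=\cM(U;b)+\cR_0$ up to terms of norm $O(\delta^2)$ in $\cW^m(\fa\fq)$. Here $\cR_0$ collects the quadratic terms which contain $\nabla w_0$ but not $\nabla w_-$. By \eqref{w0},
\[|X^j\cR_0|_m\les\eps\jr^{-3/2}\big(|X^{\le j}D\Phi|_m+\eps\tau\jr^{-3/2}\big).\]
This gives the pointwise bound for $\cR_0$. In $\|\cR_0\|_{\cZ,m}$, the second term and the region $x\le2$ contribute $O(\delta^2)$ directly. Elsewhere let $\Theta(x_0)=\sup_{\gamma_{x_0}}|T\nabla^{\le m}D\Phi|$. Sobolev's inequality on each curve gives
\[\int_1^\infty x_0^{2-2\beta}\Theta^2\ud x_0\les E_m(\Phi)^2,\]
and \eqref{curve} gives
\[|X^{\le2}\nabla^{\le m}D\Phi|\les\tau\Theta+\vt_+^2|Y^2\nabla^{\le m}D\Phi|.\]
Since $\int\tau^{-2}\ud s\les1$, we conclude that $\|\cR_0\|_{\cZ,m}\les\delta^2$.

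Next we use the identities
\[2\nabla U\cdot\nabla U=L(U^2)-2ULU,\qquad2\nabla\cdot(U\nabla\bar U)=L|U|^2-\bar ULU+U\overline{LU}.\]
They give
\begin{equation}\label{nf}
\cM(U;b_0I)=L\Gamma_0+b_0\big(\chi ULU-\bar\chi\bar ULU+\bar\chi U\overline{LU}\big)+O(\jr^{-1})\,U\,\nabla^{\le1}U,
\end{equation}
where conjugates are suppressed in the last term. As $\jr^{-1}\fa^2\les\fa\fq$, all terms after $L\Gamma_0$ are $O(\delta^2)$ in $\cW^m(\fa\fq)$. So is $\cM(U;b')-\cM(V;b')$. By \eqref{embed}, this proves the bounds on $\cR$.

Finally $T=Y/r$. So for $r\ge1$, again up to conjugates,
\begin{equation}\label{Tform}
\cT=\sum O(r^{-1})\,\big(\nabla^{\le1}Y^{\le1}V\big)\big(\nabla^{\le1}V\big).
\end{equation}
Hence $|Y^{\le1}\cT|_m\les\jr^{-1}\vt_+^{-2}\sum_{i+j\le2}|X^iV|_m|X^jV|_m$. By \eqref{interp}, this has norm $O(\delta^2)$ in $\jr^{-1+\beta}L^2$.
\end{proof}

We can now prove pointwise bounds which lose a small power of $r$. Let $W=e^{-i\phi}V$.

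\begin{lemma}\label{lem:pointwise}
For $r\ge4$ we have $|L\Psi|_m\les\delta^2r^{-3/2}$ and
\begin{gather}
|Y^{\le1}V|_m\les\delta_1r^{-1/2+2\beta},\label{pw1}\\
|V|_m\les\delta_1r^{2\beta}\begin{cases}\tau r^{-3/2},&x\ge0,\\ \min(\tau^{1/2}r^{-1},\tau r^{-7/6}),&x\le0,\end{cases}\label{pw2}\\
|\nabla W|_m\les\delta_1r^{-7/6+2\beta},\qquad|\nabla(e^{-i\phi}NV)|\les\delta_1r^{-3/2+2\beta}.\label{pw3}
\end{gather}
\end{lemma}
\begin{proof}
The contribution of $U_0$ is covered by Lemma \ref{lem:out}, so we consider $D\Psi$. By Lemma \ref{lem:normal} and \eqref{LY}, $[LY^{\le1}\Psi]_{1/2,m}\les\delta_1$. Apply Lemma \ref{lem:KS} to $\p^\alpha\Psi$ and $\p^\alpha\nabla Y\Psi$ to get
\[|\nabla\Psi|_m+|\nabla^2Y\Psi|_m\les\delta_1r^{-1/2+2\beta}.\]
On a disc of radius $r^{1/3}$, the $L^2$ norm of $Y\Psi$ is $O(\delta_1r^{1/2+\beta})$. Comparing $Y\Psi$ with its affine Taylor polynomial there, we find
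\begin{equation}\label{pw4}
|Y\Psi|_m\les\delta_1r^{1/6+2\beta},\qquad|\nabla Y\Psi|_m\les\delta_1r^{-1/6+2\beta}.
\end{equation}
Since $D\Psi=-\Delta\Psi+L\Psi$, we have
\[|YD\Psi|_m\les|\nabla^2Y\Psi|_m+|\nabla\Psi|_m+|YL\Psi|_m.\]
The last term is $O(\delta^2r^{-1/2+\beta})$, by its $L^2$ bound. This proves \eqref{pw1}. Then \eqref{Tform} gives
\begin{equation}\label{Tpw}
|\cT|_m\les\delta^2r^{-2+2\beta},
\end{equation}
and the bound on $L\Psi$ follows.

For $x\ge0$, \eqref{pw2} follows from \eqref{pw1} and \eqref{curve}. For $x\le0$ write $\p_x=\cn N-\sn T$, where $\cn\les\tau/r$. As $Y\Psi$ vanishes on the negative axis, \eqref{pw4} gives $|Y\Psi|_m\les\delta_1r^{2\beta}\min(r^{1/6},\tau r^{-1/6})$. This proves \eqref{pw2}.

In \eqref{pw3}, the derivatives along $T$ are controlled by \eqref{pw1}. For $(N-i\cn)NV$, use \eqref{LNT} and $LV=DL\Psi$. It remains to treat $(N-i\cn)D\Psi$. By \eqref{pw4}, $D\Psi=-N^2\Psi+O(\delta_1r^{-7/6+2\beta})$, with derivatives. Applying $N$ to \eqref{LNT} gives
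\[|(N-i\cn)N^2\Psi|_m\les|L\Psi|_m+|\nabla T\Psi|_m+r^{-1}|\nabla\Psi|_m\les\delta_1r^{-7/6+2\beta}.\qedhere\]
\end{proof}

Near $t=0$ the remaining quadratic terms can be treated as a source.

\begin{lemma}\label{lem:layer}
The part $t\le5$ of $\|\cT\|_{\cZ,m}$ is $O(\delta^2)$.
\end{lemma}
\begin{proof}
For $x\le0$ and bounded $t$ we have $|V|_m\les\delta/\jr$ by \eqref{pw2}, and $X^2V$ has norm $O(\delta)$ in $\jr^{1/2+\beta}L^2$. The claim there follows from \eqref{interp}.

For $x\ge0$ and bounded $t$, the coefficients of $X$ are bounded. It suffices to show that $x^{5/2-\beta}|D\Psi|_m^2$ has $L^2$ norm $O(\delta^2)$ for $x\ge2$, since $|U_0|_m\les\eps x^{-3/2}$. Let $h=\nabla^{\le m}D\Psi$ and $e(x_0)=\|T^2h\|_{L^2(\gamma_{x_0})}$. On $\gamma_{x_0}$ we have $|\nabla^{\le1}h|\les\delta\fa\les\delta\tau^{1/2}/x_0$. For bounded $t$ and $1\le\lambda\le x_0$, Taylor's formula along the curve gives
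\[|Th|\les\delta x_0^{-1}\lambda^{-1/2}+\lambda^{1/2}e(x_0),\]
and also $|Th|\les\delta/x_0$. Optimizing in $\lambda$ and using \eqref{curve}, we get
\[|h|^2\les\delta^2x_0^{-3}+\delta x_0^{-1}e(x_0).\]
This is enough, because $\int x_0^{3-2\beta}e^2\ud x_0\les\delta^2$ by \eqref{Vbounds}.
\end{proof}

\section{The non-linear estimate}\label{sec:energy}
\begin{prop}\label{prop:energy}
We have $E_0(\Phi)\les\delta^{3/2}$, and hence $\delta_1\les\eps+\delta^{3/2}$.
\end{prop}

Let $\zeta(t)$ be smooth, equal to $0$ for $t\le2$ and to $1$ for $t\ge3$. Let $\Psi'=\Psi-\Psi^\flat$, which equals $\Psi$ for $t\ge1$. By Lemmas \ref{lem:normal} and \ref{lem:layer},
\[F':=L\Psi'=\zeta\cT+\cR',\qquad\|\cR'\|_{\cZ,m}+E_m(\Phi-\Psi')\les\delta^2.\]
The function $\Psi'$ has a sufficiently smooth extension which is odd in $p$ and in $q$. Because of the factor $\chi$, it differs from $\Phi$ by a rapidly decreasing function. By \eqref{comm} and Lemma \ref{lem:out}, Lemma \ref{lem:absorb} therefore applies to
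\[\p_q\Psi'\quad(\gamma=1),\qquad\p_p\p_q^2\Psi'\quad(\gamma=1),\qquad\p_q^3\Psi'\quad(\gamma=3).\]

Put $f=Y^2V$ and $Q=Y^2(\zeta\cT)$. Let $\cT'f$ be the linearization of $\cM(\cdot\,;b')$ at $V$:
\[\cT'f=2\nabla\cdot(\bar\chi f\,b'\nabla\bar V)+2\nabla\cdot(\bar\chi V\,b'\nabla\bar f)-2\chi\,b'(\nabla V,\nabla f).\]
By \eqref{Tform}, $|Y^2\cT-\cT'f|_m\les\jr^{-1}|Y^{\le1}V|_m|Y^{\le2}V|_m$. Using \eqref{pw1}, and Lemma \ref{lem:layer} for the derivatives of $\zeta$, we obtain
\begin{equation}\label{Q}
[Y^{\le1}(\zeta\cT)]_{1/2,m}+[Q-\zeta\cT'f]_{1/2,m}+[Q]_{0,m}\les\delta^2.
\end{equation}
The last bound is half a power of $r$ too weak for $Q$ to be a source term. The next lemma makes up for this.

\begin{lemma}\label{lem:key}
$\displaystyle\Big|\Im\iint\frac\varpi r\,Q\bar f\Big|\les\delta^3$.
\end{lemma}
\begin{proof}
By \eqref{Vbounds}, any integrand bounded by $\delta\jr^{-1-2\beta}|f|_m^2$ is acceptable. By \eqref{Q} we may replace $Q$ by $\zeta\cT'f$, and we integrate by parts in the two divergences. Derivatives of $\zeta\varpi/r$ give acceptable terms, since $|V|_m\les\delta/r$ on the support of $\zeta'$. What remains is
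\[-2\iint\frac{\zeta\varpi}r\Big(\bar\chi f\,b'(\nabla\bar V,\nabla\bar f)+\chi\bar f\,b'(\nabla V,\nabla f)+\bar\chi V\,b'(\nabla\bar f,\nabla\bar f)\Big).\]
The first two terms, which contain the resonant interactions, are complex conjugates of each other. They do not contribute to the imaginary part. So it suffices to bound
\[I=\iint\frac{\zeta\varpi}r\,\chi\bar V\,Tf\,\tilde Tf.\]
We may discard a bounded region. Let $f'=Y^2D\Psi'$, so that $f=f'+Y^2U_0$ for $t\ge1$. By \eqref{LY} and \eqref{Q},
\begin{equation}\label{Lf}
|Lf'|_m\les|V|_m|f|_m+e,\qquad\|\jr^{1/2-\beta}e\|_{L^2}\les\delta,
\end{equation}
and the same holds for $Lf$ when $t\ge2$. We split $I$ with a smooth function $\eta_1$ of $\sn r^{49/100}$, equal to $0$ below $1$ and to $1$ above $2$.

\emph{The region $\sn\ge r^{-49/100}$.} Let $\eta_2(\theta)$ be a cutoff equal to $1$ for $\theta\le\pi/3$ and to $0$ for $\theta\ge\pi/2$. Put $W_1=W+\eta_2NW/(i\cn)$, which equals $e^{-i\phi}NV/(i\cn)$ for $\theta\le\pi/3$. In this region, \eqref{pw1}--\eqref{pw3} give
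\[|W_1-W|+\frac{|\nabla W_1|}{\sn}+\frac{|W_1|}{r\sn^2}\les\frac\delta r,\qquad|W_1|\les\delta\fa.\]
So we may replace $\bar V$ by $e^{-i\phi}\overline{W_1}$. We are left with integrals $\iint e^{-i\phi}\Xi\,h\,Tf$, where $h$ is $f_x$ or $f_t$ and $\Xi$ is a component of $\eta_1\zeta\varpi r^{-1}\chi\overline{W_1}\tilde T$. The amplitude satisfies
\begin{equation}\label{Xi}
|\nabla(\Xi/\sn)|\les\delta r^{-1-2\beta},\qquad|\Xi/\sn|\les\delta r^{-1/2-2\beta}\vt_+^{-1/6}.
\end{equation}
Since $T\phi=0$, integration by parts shows that $\iint e^{-i\phi}\Xi(hTf+fTh)=O(\delta^3)$. For the antisymmetric combination we use the identity
\[\nabla\cdot\big[e^{-ix}(h\nabla f-f\nabla h)\big]=e^{-ix}(hLf-fLh).\]
Multiply it by $e^{i(x-\phi)}\Xi/\sn$ and recall that $\nabla(x-\phi)=-\sn T$. This gives
\[i\iint e^{-i\phi}\Xi(hTf-fTh)=\iint e^{-i\phi}\Big[\nabla\frac\Xi\sn\cdot(h\nabla f-f\nabla h)+\frac\Xi\sn(hLf-fLh)\Big].\]
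The right side is $O(\delta^3)$ by \eqref{Lf} and \eqref{Xi}, because $r^{-1/2}\vt_+^{-1/6}\les1$ and $r^{-1/2}\vt_+^{-1/6}\fa\les r^{-1}$. Adding the two combinations gives the required bound.

\emph{The region $\sn\le2r^{-49/100}$.} Consider the dyadic piece $\mathcal D$ where $x\simeq R$ and $t\les R^{51/100}$. Put $M=\delta R^{1/2+\beta}$, which bounds the Sobolev norms of $f$ and $f'$ on $r\simeq R$, and put $\lambda=R^{2/3}$. Let $\tilde f$ be $f'$ cut off smoothly to $x\simeq R$, $t\les\lambda$. There $|V|_m\les1/\lambda$ by \eqref{pw2}. So \eqref{Lf} gives $\|L\tilde f\|_{L^2}\les M/\lambda$. By parity, $\tilde f=0$ on $t=0$.

Extend $\tilde f$ oddly in $t$ and take the Fourier transform in $x$. For each $\xi$, the operator $\p_t^2+\xi-\xi^2$ has a fundamental solution whose derivative is bounded by $\frac12$. As $\tilde f$ has compact support,
\[\sup_t\|\p_t\tilde f\|_{L^2_x}\le\|L\tilde f\|_{L^1_tL^2_x}\les\lambda^{-1/2}M.\]
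On $\mathcal D$ we have $|Tf|\les|\p_t\tilde f|+\sn|\p_x\tilde f|+\eps R^{-3/2}$. Therefore
\[\|Tf\|_{L^2(\mathcal D)}\les(R^{51/100}/\lambda)^{1/2}M=R^{-47/600}M.\]
Also $|V|\les\delta R^{-99/100+2\beta}$ on $\mathcal D$. The contribution of $\mathcal D$ to $I$ is thus at most $C\delta^3R^{1/100+2\beta-47/600}$, which is summable over dyadic $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:energy}]
Apply Lemma \ref{lem:absorb} to $\p_q\Psi'$, with $H=(2r)^{-1}\p_q(2rF')$. Since $[Y^{\le1}F']_{1/2,m}\les\delta^2$, we get
\[\iint\varpi|\p_q\Psi'|^2\ud p\ud q\les\delta^4.\]
We have $\p_q(q\jr^{-2\beta})\ge(1-4\beta)\jr^{-2\beta}$. Hardy's inequality in $q$ then gives $\iint\jr^{-2\beta}|\Psi'|^2\ud p\ud q\les\delta^4$. As $\mathrm{d}x\ud t=2r\ud p\ud q$, these two bounds and \eqref{elliptic} yield
\begin{equation}\label{first}
[Y^{\le1}\Psi']_{-1/2,m}\les\delta^2.
\end{equation}

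Now let $\Psi_2=\p_q^2\Psi'$, $H_2=\p_q^2(2rF')$, and $\mathcal E^2=\iint\varpi|\nabla\Psi_2|^2$. For $r\ge1$,
\begin{equation}\label{q2}
\p_q^2=\frac2r\Big(Y^2-\frac\sn2Y\Big).
\end{equation}
With \eqref{first}, this shows that $E_0(\Phi)\les\mathcal E+\delta^2$ and $\mathcal E\les\delta$. Adding the inequalities of Lemma \ref{lem:absorb} for $\p_p\Psi_2$ and $\p_q\Psi_2$, we find
\[\beta\mathcal E^2\le\Im\iint\varpi\nabla H_2\cdot\nabla\bar\Psi_2+\iint\jr^{-2\beta}|\nabla H_2||\nabla\Psi_2|.\]
By \eqref{Q} and \eqref{q2}, $\|\varpi^{1/2}\nabla^{\le1}(H_2-4Q)\|_{L^2}\les\delta^2$. Using also $[Q]_{0,m}\les\delta^2$ and integrating by parts, we obtain
\[\beta\mathcal E^2\le-4\Im\iint\varpi\,Q\,\overline{\Delta\Psi_2}+C\delta^3.\]
By \eqref{comm}, $-\Delta\Psi_2=D\Psi_2+i\Psi_2/r-H_2/(2r)$. On the support of $Q$ this gives
\[-\Delta\Psi_2=\frac2r(f+f_1)+O(r^{-2})Y^{\le2}\Psi'-\frac{H_2}{2r},\]
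where $f_1=-Y^2U_0+O(1)\nabla Y^{\le1}\Psi'$. We treat the four terms in turn.

The term $f$ is covered by Lemma \ref{lem:key}. For $f_1$, we move one factor $Y$ off $Q=Y^2(\zeta\cT)$, and use \eqref{Q} with $[Y^{\le1}f_1]_{-1/2,0}\les\delta$.

The third term contributes at most $C[Q]_{0,0}[Y^{\le2}\Psi']_{-1,0}$. Integration by parts along $Y$ in the region $r\gtrsim1$ gives
\[[Y^2\Psi']_{-1,0}^2\les[Y\Psi']_{-1/2,0}\,[\nabla Y^{\le2}\Psi']_{-1/2,0}+\delta^2\les\delta^2.\]
There is no term on $t=0$, because $Y$ is tangent to the negative axis and $Y^2\Psi'$ vanishes on the positive axis.

The last term contributes $O(\delta^4)$. Hence $\mathcal E^2\les\delta^3$.
\end{proof}

\section{Global solutions}\label{sec:global}
It remains to remove the factor $r^{2\beta}$ from the bound on $V$.

\begin{prop}\label{prop:decay}
We have $|V|\les(\eps+\delta^{3/2})\fa$.
\end{prop}
\begin{proof}
Let $\delta_2=\eps+\delta^{3/2}$, so that $\delta_1\les\delta_2$. Where $r$ is bounded, the claim follows from \eqref{Vbounds}. Where $\sin\theta\le r^{-1/100}$ it follows from \eqref{pw2}, since there $r^{2\beta}(\vt_+\vt_-)^{1/6}\les1$. In the remaining region we use the identity
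\begin{equation}\label{flux}
\nabla\cdot\big(|W|^2\nabla r+2\Im(\bar W\nabla W)\big)=2\Im(\bar VLV),
\end{equation}
which comes from $e^{-i\phi}LV=\Delta W+i(\p_r+\frac1{2r})W$. Its right side is $O(\delta^3r^{-2})$. We show that its local averages are smaller.

\emph{Reduction to a plane wave.} Fix $Z_0$ with $r=|Z_0|$ large and $\sin\theta\gtrsim r^{-1/100}$. Let $\lambda=r^{1/10}$, let $\phi_0$ be the affine Taylor polynomial of $\phi$ at $Z_0$, and let $V_0=W(Z_0)e^{i\phi_0}$. All approximations below hold with $m$ derivatives. By \eqref{pw3}, on the disc of radius $\lambda$ about $Z_0$,
\[V,\,U=V_0+O(\delta/r),\qquad\nabla u=\nabla V_0+O(\delta/r).\]
So $\mathsf G$ and $\bar U\p_\sigma u$ are constant there up to $O(\delta^2r^{-3/2})$. They are $O(\delta^2/\tau)$ everywhere.

The kernels in \eqref{green}, and that of $DP_-$, have integral zero in $x$. We may therefore subtract these constants before applying them. By \eqref{kernel}, the tails then contribute $O(\delta^2(\lambda^{-1/2}\tau^{-1}+\tau^{-2}\log\tau))$. Recall that $P_-\mu_\sigma$ is $P_-$ of $2\bar U\p_\sigma u$ plus a term in $\cW^n(\fa\fq)$. On the disc of radius $\lambda/2$ we obtain
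\[w_-,\ f'_\sigma=O(\delta^2r^{-1-1/25}),\qquad w_0=O(\eps r^{-3/2}).\]

Now consider the terms of $L\Psi=\cT+\cR$ listed in the proof of Lemma \ref{lem:normal}. By \eqref{Tpw} and the last display, up to $O(\delta^2r^{-3/2-1/25})$ only the following cubic terms remain: those in \eqref{nf}, those in $\cM(U;b')-\cM(V;b')$, and those in $A_3$, $G_3$ which do not involve $f_\sigma'$. They are built from products, derivatives, and the operators $\cC^1$, $\cC^2$, whose kernels decrease rapidly. We freeze $\chi$, $b_0$ and $b'$ at $Z_0$. On the disc of radius $\lambda/4$ this gives
\[L\Psi=\mathcal P(V_0)+O(\delta^2r^{-3/2-1/25}),\]
where $\mathcal P$ is a translation invariant cubic operator, polynomial in $\chi(Z_0)$ and $\bar\chi(Z_0)$. Thus $\bar V_0D\mathcal P(V_0)$ is a trigonometric polynomial in $\phi_0$ with coefficients $O(|W(Z_0)|^4)$.

\emph{Reversibility.} Write $F^\dagger(Z)=\overline{F(-Z)}$. This operation commutes with products, with conjugation and with $D$, and it anticommutes with $\nabla$ and with multiplication by $i$. Since $\mathsf k(-\bar z)=-\overline{\mathsf k(z)}$, we also have $\cC^j_{y^\dagger}F^\dagger=-(\cC^j_yF)^\dagger$. So when $u$ is replaced by $u^\dagger$, the homogeneous terms of $f_\sigma$, $h_\sigma$, $\nabla\mu_\sigma$ and $\nabla\nu_\sigma$ are replaced by their images under $\dagger$. Hence $\mathcal P$ commutes with $\dagger$ when $\chi(Z_0)$ is real.

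After a translation, $V_0^\dagger=V_0$. So for real $\chi(Z_0)$ the mean of $\bar V_0D\mathcal P(V_0)$ is real, and in general its imaginary part is $O(\delta^4\fa^4|\Im\chi|)$. The oscillating terms gain a factor $(\lambda|\nabla\phi|)^{-1}\les r^{-9/100}$ when averaged against a smooth bump of radius $\lambda/4$. Consequently this average of $\Im(\bar VLV)$ is
\begin{equation}\label{average}
O\big(\delta^3r^{-2-1/25}+\delta^4\fa^4|\Im\chi|\big).
\end{equation}

\emph{Integration along a ray.} Fix $\theta_0$. Let $R$ be large, with $\sin\theta_0\ge R^{-1/100}$, and let $R\le R'\le2R$. We test \eqref{flux} against
\[\psi=\psi_1(r)\,R^{1/2}\psi_2\big(R^{1/2}(\theta-\theta_0)\big).\]
Here $\psi_2$ is a bump of integral one, and $\psi_1$ is the indicator of $[R,R']$ mollified at scale $R^{1/2}$. Then $|\psi|\les R^{1/2}$, $|\nabla\psi|\les1$, and the support of $\psi$ has area $O(R^{3/2})$.

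By \eqref{pw1} and \eqref{pw3}, the left side gives the increment of $r|V|^2$ from $R$ to $R'$ along the ray, up to $O(\delta_1^2R^{-1/6+4\beta})$. On the right side we mollify $\psi$ at a scale comparable to $R^{1/10}$, at a cost $O(\delta^3R^{-2/5})$, and use \eqref{average}. By \eqref{chi}, the increment is at most
\[C\delta_2^2R^{-1/25}+C\delta^4R^2\fa^4\min(R/R_0,R_0/R).\]
We sum over dyadic $R$, starting from $R\simeq(\sin\theta_0)^{-100}$, where the claim is known. Along this part of the ray, $r\fa^2$ is comparable to a constant which lies between $\sin^2\theta_0$ and $1$. The sum is therefore $O(\delta_2^2\sin^4\theta_0+\delta^4r\fa^2)=O(\delta_2^2r\fa^2)$, uniformly in $R_0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:apriori}]
Let $\delta_2=\eps+\delta^{3/2}$. Since $D\Phi=V-U_0+D\Gamma$, Proposition \ref{prop:decay} gives $|D\Phi|\les\delta_2\fa$. For $r\ge1$,
\[|X^2D\Phi|\les\sn^2|Y^2D\Phi|+\sn|YD\Phi|.\]
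We have $\sn^{-1/3}=3Y(\sn^{2/3})+\sn^{5/3}$. Integration by parts and Proposition \ref{prop:energy} then give
\[\big\|\jr^{-1/2-\beta}\sn^{-1/6}YD\Phi\big\|_{L^2}\les E_m(\Phi)\les\delta_2.\]
As $\fa\fg=\jr^{1/2+\beta}\vt_+^{7/6}$ and $\sn\les\vt_+$, it follows that $\|D\Phi\|_{\fa,0}\les\delta_2$. Lemma \ref{lem:nonlocal}(ii) gives $\|w_-\|_{\fa,0}\les\delta^2$, and so $\|w_+\|_{\fa,0}\les\delta_2$.

We now recover the lost derivatives. Since $\bar\chi$ has only negative frequencies, $P_+(\bar\chi G)=P_+(\bar\chi G^0)$. Hence
\[Lw_+=SDP_+(\chi A)+S\nabla\cdot DP_+(\bar\chi G^0),\qquad Lw_-=S\nabla\cdot DP_-(\bar\chi G).\]
By Proposition \ref{prop:structure} and Lemma \ref{lem:nonlocal}(i),
\[\|Lw_+\|_{\fa,n-1}+\|Lw_-\|_{\fa,n-2}\les\delta^2.\]
Lemma \ref{lem:spaces}(ii) now gives $\|w_+\|_{\fa,n+1}+\|w_-\|_{\fa,n}\les\delta_2$. Together with Proposition \ref{prop:energy}, this bounds every term in \eqref{delta}.
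\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Take $n\ge2k+4$ as in Proposition \ref{prop:apriori}, and decrease $\delta_0$ so that $C\delta_0^{1/2}\le\frac12$. Suppose first that $y_0$ is a Schwartz function.

Let $\kappa=\kappa(\delta)$ be continuous, equal to $1$ for $\delta\le\delta_0/2$ and to $0$ for $\delta\ge\delta_0$. The right side of \eqref{fixed} then defines a continuous map of the space of Schwartz pairs with $P_-\mathsf A=0$ into itself. Because of $\chi$ and $S$, its range is bounded, hence precompact. The Schauder-Tychonoff theorem provides a fixed point.

If $\delta\ge\delta_0$ at this point, then $\kappa=0$, so $\Phi=0$ and $\delta=\eps$. This is impossible for small $\eps$. So Proposition \ref{prop:apriori} applies and gives $\delta\le2C\eps$. For small $\eps$ it follows that $\kappa=1$.

Now let $R_0\to\infty$, let the scale of $S$ tend to zero, and approximate the given $y_0$ by Schwartz functions. The bounds \eqref{small} hold uniformly with $\delta\les\eps$. Along a subsequence, $U$ and $u=P_+U$ converge in $C^k([0,t_0];H^k(\R))$ for every $t_0$. We can pass to the limit in
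\[Lu=SDP_+\big(\chi A+\nabla\cdot(\bar\chi G)\big),\qquad u(\cdot,0)=P_+y_0,\]
and the limit solves \eqref{ueq}. Proposition \ref{prop:structure} gives a solution of \eqref{kin}, \eqref{dyn} with $|y|_{n+1}+|f_\sigma|_n\les\eps\fa$. This implies both stated bounds.

For analyticity we use the parameter trick of Angenent \cite{An}. On a strip $\R\times[t_0,t_0+1]$, the function $y$ is $O(\eps)$ in $H^{n+1}$ and solves
\[\Delta y+|D|y=2\Re DP_+(A+\nabla\cdot G^0).\]
The proof of Proposition \ref{prop:structure}, with weights and vector fields omitted, shows that the right side is a convergent power series from a ball of $H^{n+1}$ to $H^{n-1}$, starting at degree two. With Dirichlet conditions, $\Delta+|D|$ is invertible between these spaces, because $|\xi|-\xi^2\le\frac14<\pi^2$.

Let $\varrho(t)=(t-t_0)(t_0+1-t)$. For small real $s$, the function $y(x+s\varrho(t),t)$ has the same boundary values as $y$. It solves the same equation with $\p_t$ replaced by $\p_t-s\varrho'\p_x$. By the analytic implicit function theorem, it is analytic in $s$ with values in $H^{n+1}$, uniformly in $t_0$. Thus $\|\varrho^j\p_x^jy\|_{H^{n+1}}\le C^{j+1}j!$. The translates of $f_\sigma$ are analytic in $s$ too, by \eqref{feq}. This gives the stated strip for $y$ and $\omega$.
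\end{proof}

\section{Data without decay}\label{sec:obstruction}
A long tilted stretch of interface accelerates the two fluids in opposite directions, whatever the initial vorticity. This is the mechanism behind Theorem \ref{obstruction}.

\begin{proof}[Proof of Theorem \ref{obstruction}]
Equation \eqref{dyn} and the second relation in \eqref{kin} are local, so they hold without any decay. In our units $y_x(x,0)=\eps\cos\xi_0x$, with $\xi_0\simeq\eps^3$. Suppose that the bounds hold on $[0,t_*]$. Then $f_\sigma$, $h_\sigma$ and $y_t$ are bounded there in terms of $M$ and $a$.

Choose $\psi\in C_c^\infty(\R)$ with $\int\psi(x)\cos x\ud x=1$. Since $y_t$ is bounded, integration by parts gives
\[\int\xi_0\psi(\xi_0x)\,y_x(x,t)\ud x=\eps+O(\xi_0t).\]
Multiply \eqref{dyn} by $\xi_0\psi(\xi_0x)$ and integrate over $\R\times[0,t_*]$. We obtain
\[\eps t_*\le C_M(1+\xi_0t_*+\xi_0t_*^2).\]
This is false for $t_*=2C_M/\eps$ when $\eps$ is small.
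\end{proof}

\end{document}
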